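# The minimax excess risk of logistic regression in finite samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical theory predicts that a $d$-dimensional model can be learned from $n$ observations with excess log-loss of order $(d+t)/n$, with probability $1-e^{-t}$. For logistic regression we determine how much of this prediction survives when the model may be misspecified and the design is only assumed bounded. For covariates in the unit ball, parameters of norm at most $B\in[1,\infty]$, and $d\ge3$, the minimax excess risk at confidence $1-e^{-t}$ is, up to absolute constants and truncation at one,
$$
\min\Big\{\frac B{\sqrt n},\ \frac dn\log\Big(e+\frac{B^2\wedge n}{d}\Big)\Big\}+\frac tn\min\Big\{B,\ d\log\Big(e+\frac Bd\Big),\ \log\Big(e+\frac nt\Big)\Big\}.
$$
The first term alone is the minimax expected excess risk. The main upper bounds hold for every model with a convex Lipschitz negative log-likelihood. In particular, a mixture of log-concave posteriors has expected excess risk at most $\frac{2d}{n}[6+\log(1+B/\sqrt d)]$, with no curvature condition and no critical sample size. For logistic regression it can be implemented in polynomial time. The proofs use self-concordance of the cumulant function of the loss under the posterior, which holds even for nonsmooth losses.

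## 1 Introduction and problem formulation

We observe independent copies $Z_1,\dots,Z_n$ of a pair $Z=(X,Y)$ with unknown law $P$. A *predictor* is a conditional density $f(z)=f(y|x)$, and its risk is $L(f)=-\mathbb E\log f(Z)$. Given a model $\{p_\theta:\theta\in\Theta\}$ with $\Theta\subseteq\mathbb R^d$, we want a predictor with small *excess risk*
$$
\mathcal E(f)=L(f)-\inf_{\theta\in\Theta}L(p_\theta).
$$
The model need not contain the true conditional law. Our main example is logistic regression:
$$
p_\theta(y|x)=\frac1{1+e^{-yx^\top\theta}},\qquad y\in\{-1,1\},\quad \|x\|\le1,\quad\|\theta\|\le B. \tag{1}
$$
The bound on $\|x\|$ is a normalization, since only the product of the two radii matters.

### 1.1 Asymptotic theory and the critical sample size

In a regular well-specified model, $2n$ times the excess risk of the maximum likelihood estimator converges in law to $\chi^2_d$. For fixed $P$ and large $n$, this gives
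$$
\mathcal E(\hat f)\lesssim\frac{d+t}{n}\qquad\text{with probability }1-e^{-t}. \tag{$\star$}
$$
Under misspecification, $d$ is replaced by an effective dimension $d_{\rm eff}$, which can be much larger.

Ostrovskii and Bach [OB21] asked at which finite $n$ such a chi-square type bound starts to hold. For self-concordant losses they obtained a bound of order $d_{\rm eff}t/n$ beyond a critical sample size that is nearly linear in $d$ and $d_{\rm eff}$. Their threshold involves local subgaussian constants and, for the logistic loss, a curvature parameter. Chardon, Lerasle and Mourtada [CLM24] found the sharp threshold for well-specified logistic regression with Gaussian design, and nearly sharp ones for a class of regular designs.

### 1.2 Distribution-free regime and improper estimators

Such conditions are needed if the estimator must return a parameter. Every such estimator has worst-case excess risk $\Omega(n^{-1/2})$ until $n$ is exponential in $B$ [HKL14]. *Improper* estimators, whose output may lie outside the model, do much better. The main known guarantees for (1) are as follows.

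| Reference | Excess risk, up to constants | Type |
|---|---|---|
| [KN04, FKLMS18] | $d\log(e+Bn/d)/n$ | expectation |
| [MG22] | $(d+B^2)/n$ | expectation |
| [QRZ24] | $d\log(n)/n$ | expectation |
| [HZC23] | $(d\log(e+Bn)+t\log n)/n$ | probability $1-e^{-t}$ |

Each bound exceeds $(\star)$ either by a factor that grows with $n$ or by a term polynomial in $B$. We know of no earlier lower bound in this setting that exceeds $(\star)$. This leaves the following question.

> *For given $n$, $d$, $B$ and $t$, how close to $(\star)$ can an estimator come, uniformly over all distributions?*

### 1.3 Simple case: points on a circle

A small example shows that some loss is unavoidable. Place $N$ equally spaced points on a circle in $\mathbb R^3$ whose plane misses the origin. Each point appears with label $-1$ with probability $1/(10n)$. One unknown point also appears with label $+1$ with probability $1/(10n)$. The remaining mass is at the origin, with a uniform label.

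A parameter of norm $O(N^3)$ isolates the special point and has risk $O(1/n)$ on the circle. The learner usually sees no positive label there. If it predicts $+1$ with probability $q$ at every point, it pays at least $(Nq+\log(1/q))/(10n)\ge\log(N)/(10n)$. A factor $\log B$ therefore persists however large $n$ is.

### 1.4 Contributions and outline

We answer the question up to absolute constants in all four parameters. Define
$$
r=\min\Big\{1,\ \frac B{\sqrt n},\ \frac dn\log\Big(e+\frac{B^2\wedge n}d\Big)\Big\},\qquad
\Lambda_*=\min\Big\{B,\ d\log\Big(e+\frac Bd\Big),\ \log\Big(e+\frac nt\Big)\Big\}. \tag{2}
$$

**Theorem 1.1 (Simplified formulation of Theorem 5.1).** *In model (1) with $d\ge3$ and $B\ge1$, the minimax expected excess risk is of order $r$. For $t\ge3$, the minimax excess risk at confidence $1-e^{-t}$ is of order $\min\{1,\ r+\Lambda_*t/n\}$.*

The main upper bounds use only that the loss is convex and Lipschitz (Section 2). Section 3 gives an explicit estimator and its expected risk. Section 4 treats deviations, and Section 5 states the minimax theorem. Related work is discussed in Section 6. Proofs are in the appendices.

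### 1.5 Notation

The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants, and $\|\cdot\|$ is the Euclidean norm. For a probability measure $\rho$ we write $\rho[F]=\int F\,d\rho$, and $p_\rho=\int p_\theta\,\rho(d\theta)$. For a possibly sample-dependent function $v$ we write $Pv=\int v\,dP$. Estimators may be randomized and may depend on $n,d,B,t$.

## 2 Assumptions and examples

Put $\ell_z(\theta)=-\log p_\theta(z)$.

**Assumption L.** *The set $\Theta$ is compact and convex, has nonempty interior, and lies in a ball of radius $B\ge1$. For every $z$, the function $\ell_z$ is convex and $1$-Lipschitz on $\Theta$.*

By translation we center the ball at the origin. Nothing is assumed about $P$. We denote by $\theta_*$ a risk minimizer in $\Theta$, so that $\mathcal E(f)=P\log(p_{\theta_*}/f)$. Differences of losses are bounded, so this makes sense even when the losses are not integrable.

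Besides (1), the assumption covers the following models.

- **Multiclass logistic regression** with $\|x\|\le1/\sqrt2$, where $d$ is the total number of parameters.
- **Conditional exponential families** $p_\theta(y|x)\propto\exp(\theta^\top T(x,y))$ with $\|T\|\le1/2$. After rescaling, these include Ising models and finite conditional random fields.
- **Robust regression likelihoods** $p_\theta(y|x)\propto\exp(-c(y-x^\top\theta))$, with $\|x\|\le1$ and a convex $1$-Lipschitz contrast $c$. Examples are the Huber, pseudo-Huber and absolute-value contrasts.

In each case the guarantees concern a predictive density.

## 3 Results in expectation

Throughout the paper, set
$$
s=\frac B{\sqrt d},\qquad\gamma=\frac1{10(1+s)},\qquad\lambda=\frac\gamma4,
$$
and define the *tempered posteriors* on $\Theta$ by
$$
\rho_k(d\theta)\propto\exp\Big(-\gamma\sum_{i\le k}\ell_{Z_i}(\theta)-\frac{\|\theta\|^2}{2s^2}\Big)d\theta. \tag{3}
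$$
Let $m=\lfloor n/2\rfloor$. We use $\rho_m$ as the prior for ordinary Bayesian updating on the second half of the sample:
$$
\nu_j(d\theta)\propto\exp\Big(-\sum_{i=1}^{j}\ell_{Z_{m+i}}(\theta)\Big)\rho_m(d\theta),\qquad \bar f=\frac1{m+1}\sum_{j=0}^mp_{\nu_j}.
$$
The estimator is
$$
\hat f=(1-\lambda)\bar f+\lambda\,p_{\rho_m}. \tag{4}
$$

**Theorem 3.1.** *Under Assumption L, for every $P$ and every $n\ge4$, the estimator (4) satisfies*
$$
\mathbb E\,\mathcal E(\hat f)\le\frac{2d}n\Big[6+\log\Big(1+\frac B{\sqrt d}\Big)\Big].
$$

Here is the idea. A fixed prior must be contracted towards $\theta_*$ by a factor polynomial in $n$, which costs $d\log n$. The prior $\rho_m$ has already seen half of the data. It only needs contracting by the factor $\lambda$, at cost $d\log(1/\lambda)$.

The danger is that $\rho_m$ overfits, and we have no curvature to prevent this. However, overfitting is governed by the variance of the loss under $\rho_m$. The same variance measures how much the mixture $p_{\rho_m}$ gains over a random draw from $\rho_m$. Self-concordance of the cumulant function compares the two effects (Lemma B.1). The small second component in (4) then cancels the cost of overfitting.

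**Computation.** The predictor (4) averages $p_\theta$ over a mixture of explicit log-concave measures. In model (1), each of them can be sampled within total variation $n^{-2}$ in time polynomial in $n$, $d$ and $\log B$ [LV07]. Average $p_\theta$ over $n^4$ such draws, and mix the result with the uniform predictor with weight $1/n$. At each $z$, the mean absolute error of the average is at most $2n^{-2}$. The logarithm is $2n$-Lipschitz on $[1/(2n),1]$, so this implementation adds at most $6/n$ to the expected risk.

## 4 Results with high probability

The excess risk of an improper estimator can be negative. A bound in expectation therefore gives no deviation bound through Markov's inequality. Indeed, the gain and the cost that cancel in Theorem 3.1 may come from different samples. The next theorem uses an estimator for which they cancel on the same sample.

**Theorem 4.1.** *Let Assumption L hold, $n\ge6$ and $t\ge1$. There is an estimator such that, for every $P$, with probability at least $1-e^{-t}$,*
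$$
\mathcal E(\hat f)\lesssim\frac dn\log\Big(e+\frac{B^2}d\Big)+\frac tn\min\Big\{B,\ d\log\Big(e+\frac Bd\Big)\Big\}.
$$
*If $Y$ takes two values, the minimum can be replaced by $\Lambda_*$.*

The estimator aggregates two kinds of predictors: $p_\theta$ and $(p_\theta+p_{\rho_k})/2$, where $\theta$ is drawn from $\rho_k$ and $k$ ranges over a third of the sample. If the posteriors have fluctuated far from $\theta_*$, predictors of the second kind gain enough to pay for the fluctuation.

## 5 Minimax rates for logistic regression

For model (1), let
$$
\mathcal M=\inf_{\hat f}\sup_P\mathbb E\,\mathcal E(\hat f),\qquad
\mathcal M_t=\inf\Big\{\varepsilon:\ \text{some }\hat f\text{ has }\sup_P\mathbb P(\mathcal E(\hat f)>\varepsilon)\le e^{-t}\Big\},
$$
where $P$ ranges over all laws with $\|X\|\le1$.

**Theorem 5.1.** *For all $n\ge1$, $d\ge3$, $B\in[1,\infty]$ and $t\ge3$, with $r$ and $\Lambda_*$ as in (2),*
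$$
\mathcal M\asymp r,\qquad\mathcal M_t\asymp\min\Big\{1,\ r+\frac{\Lambda_*t}n\Big\}.
$$

Taking the supremum over $n$ shows exactly when $(\star)$ can hold for all distributions.

**Corollary 5.2.** *For finite $B$,*
$$
\sup_n\,n\mathcal M_t\ \asymp\ \liminf_{n\to\infty}\,n\mathcal M_t\ \asymp\ d\log\Big(e+\frac{B^2}d\Big)+t\min\Big\{B,\ d\log\Big(e+\frac Bd\Big)\Big\}.
$$
*In particular, this quantity is $O(d+t)$ if and only if $B\lesssim\min\{\sqrt d,\ 1+d/t\}$.*

The distribution-free problem thus has no critical sample size. When the condition on $B$ holds, $(\star)$ is attainable at every $n$. When it fails, $(\star)$ fails for all large $n$.

For $B\le\sqrt n$, the rate $\mathcal M$ is attained in polynomial time. One uses either (4) or averaged projected stochastic gradient descent, whose expected excess risk is $O(B/\sqrt n)$. We do not claim efficiency for the high-probability estimators, or for the estimator used when $B>\sqrt n$.

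## 6 Related work

**Maximum likelihood.** Self-concordant analysis of logistic regression began with [Bac10] and was extended to general $M$-estimators with random design in [OB21]. Sharper results for Gaussian and regular designs are in [CLM24, CM26]. The finite-sample likelihood ratio is studied in [CPZ26]. Our results concern the best possible predictor rather than the empirical risk minimizer, and they do not replace the guarantees for these designs.

**Improper logistic regression.** Bayesian mixtures were analyzed in [KN04, FKLMS18], and a faster implementation is given in [DCZ26]. The lower bound of [FKLMS18], which is logarithmic in $B$, concerns adversarial online regret and does not imply an i.i.d. lower bound. For model (1), the order of Theorem 3.1 could also be reached by running the estimator of [MG22] on each ball of a $\sqrt d$-cover and aggregating. That route takes exponential time, uses smoothness of the logistic loss, and gives no deviation bound.

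**Ideas that we borrow.** Averaging posterior predictives is the progressive mixture rule of Barron, Catoni and Yang; see [Cat04]. Localized priors are a known way to remove logarithms [Cat07], and [MVZ23] applies them to aggregation with bounded squared loss. Contracting a measure towards the comparator goes back at least to [BK99]. Lemma B.1 is related to the self-concordance of log-Laplace transforms in [BE15].

Midpoint predictors are in the spirit of Audibert's star algorithm [Aud07]. Lemmas A.1 and A.2 are the shifted-loss argument of [HZC23], reproved for completeness. Lemma A.4 adapts the forward and reverse martingale method of [ACSZ23] to signed losses. Products of $t$ with a logarithmic complexity are known to occur in estimation of discrete distributions under relative entropy [Mou25].

## 7 Conclusion

We have determined the minimax excess risk of logistic regression, in expectation and in probability, jointly in the sample size, dimension and radius. The upper bounds extend to convex Lipschitz log-losses, because the posterior supplies the self-concordance that the loss may lack. Two questions remain open here: attaining the optimal deviations in polynomial time, and finding the exact rates for $d\le2$, where the circle construction is unavailable.

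## Appendix A. Probabilistic tools

We use the variational inequality $-\log\nu[e^{-F}]\le\mu[F]+\mathrm{KL}(\mu\|\nu)$, convexity of $\mathcal E$, and the elementary bound
$$
\log\cosh v\ge\tfrac13\min\{v^2,|v|\}. \tag{5}
$$
We also use two published results.

- **Poincaré inequality [BL76].** If $\rho\propto\exp(-V(\theta)-\|\theta\|^2/(2s^2))$ on a convex body and $V$ is convex, then $\mathrm{Var}_\rho(F)\le s^2\rho[\|\nabla F\|^2]$ for all Lipschitz $F$.
- **Optimal PAC learning [Han16].** For a class of VC dimension $v\ge1$, there is a learning rule with the following property. Given $m$ i.i.d. points labeled by a member of the class, for every $t\ge1$ its error probability is $O((v+t)/m)$ with probability at least $1-e^{-t}$.

Define the convex function $\varphi(v)=2\log\frac{1+e^v}2=v+2\log\cosh\frac v2$.

**Lemma A.1.** *Let $v_k$ be a function of $z$ determined by $Z_1,\dots,Z_{k-1}$, with $v_k\le\Lambda$ for a constant $\Lambda\ge1$. With probability at least $1-e^{-t}$,*
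$$
\sum_{k=1}^mPv_k\le\sum_{k=1}^m\varphi(v_k(Z_k))+24\Lambda t.
$$

*Proof.* Let $\eta=1/(24\Lambda)$ and $v\le\Lambda$. Since $|\varphi(v)|\le2\min\{|v|,\Lambda\}$, inequality (5) gives
$$
\eta\varphi(v)^2\le\tfrac16\min\{v^2,|v|\}\le\varphi(v)-v.
$$
Hence $e^{-\eta\varphi(v)}\le1-\eta\varphi(v)+\eta^2\varphi(v)^2\le1-\eta v$. It follows that $\exp(\eta\sum_k[Pv_k-\varphi(v_k(Z_k))])$ is a supermartingale. Apply Markov's inequality. ∎

**Lemma A.2.** *Let $\nu$ be a prior on a family of predictors $q$ whose pairwise ratios are at most $e^\Lambda$, where $\Lambda\ge1$. There is an estimator based on $\nu$ and $m$ observations such that, for every fixed $\mu$ and $t$, with probability at least $1-e^{-t}$,*
$$
m\,\mathcal E(\hat f)\le m\,\mu[\mathcal E(q)]+2\,\mathrm{KL}(\mu\|\nu)+24\Lambda t.
$$

*Proof.* Put $\nu_1=\nu$ and $f_k=\nu_k[q]$, and define
$$
\frac{d\nu_{k+1}}{d\nu_k}(q)=\frac12\Big(1+\frac{q(Z_k)}{f_k(Z_k)}\Big).
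$$
These are probability measures. Let $\hat f=\frac1m\sum_{k\le m}f_k$ and $v_k=\mu[\log(q/f_k)]\le\Lambda$. By Jensen's inequality,
$$
\sum_k\varphi(v_k(Z_k))\le2\mu\Big[\log\frac{d\nu_{m+1}}{d\nu}\Big]\le2\,\mathrm{KL}(\mu\|\nu).
$$
Since $Pv_k=\mathcal E(f_k)-\mu[\mathcal E(q)]$, Lemma A.1 gives the claim. ∎

For a finite family, the bound on the ratios can be dropped.

**Lemma A.3.** *Let $q_1,\dots,q_M$ be positive predictors, $M\ge2$ and $t\ge1$. There is an estimator based on $m$ observations such that, for each fixed $j$, with probability at least $1-e^{-t}$,*
$$
P\log(q_j/\hat f)\lesssim t\log(M)/m.
$$

*Proof.* **1°.** Let $\alpha=1/(2t)$. For each $j$ we maintain two numbers $S_j,R_j$, both initially zero, and the weight $W_j=e^{S_j+R_j}/(1+R_j)^2$. At step $k$, set $f_k=\sum_jW_jq_j/\sum_jW_j$ and then update
$$
S_j\leftarrow S_j+\log\Big(1-\alpha+\alpha\frac{q_j(Z_k)}{f_k(Z_k)}\Big),\qquad R_j\leftarrow\max\{R_j,-S_j\}.
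$$
The estimator is $\hat f=\frac1m\sum_kf_k$.

The potential $\sum_j[W_j+1/(1+R_j)]$ starts at $2M$, and the first update preserves it. The second update does not increase it, because its derivative in $R_j$ is at most $(e^{S_j+R_j}-1)/(1+R_j)^2\le0$ while $S_j+R_j\le0$. Hence $\sum_jW_j\le2M$ at all times.

**2°.** Fix $j$, let $S,R$ be the final values of $S_j,R_j$, and put $\Lambda_0=\log(2M)$ and $v_k=\log(q_j/f_k)$. Concavity gives $\log(1-\alpha+\alpha e^v)\ge\alpha\varphi(v)$. Together with $W_j\le2M$, this yields
$$
\sum_k\varphi(v_k(Z_k))\le2tS\le2t\big[\Lambda_0+2\log(1+R)-R\big].
$$
Also $W_j\ge(1+R_j)^{-2}$ before each step, so $v_k\le\Lambda_0+2\log(1+R_j)$. This upper bound is predictable and nondecreasing in $k$.

**3°.** For each $i\ge1$, apply Lemma A.1 with $\Lambda_i=2^i\Lambda_0$ and level $t+i$, replacing $v_k$ by zero once its upper bound exceeds $\Lambda_i$. All these inequalities hold together with probability at least $1-e^{-t}$.

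Take the least $i\ge1$ with $\Lambda_i\ge\Lambda_0+2\log(1+R)$. If $i=1$, then $\Lambda_i(t+i)\le4t\Lambda_0$. If $i\ge2$, then $i\le\Lambda_i\le8\log(1+R)$, so $\Lambda_i(t+i)\le128\,t\log^2(1+R)$. In both cases,
$$
\sum_kPv_k\le98\,t\Lambda_0+t\big[3072\log^2(1+R)+4\log(1+R)-2R\big].
$$
The bracket is bounded above by an absolute constant. ∎

The last lemma converts leave-one-out averages into population averages. For $A>0$ define the increasing function
$$
\chi_A(w)=\frac{w}{1+w/A}=w-\frac{w^2}{A+w},\qquad w>-A.
$$

**Lemma A.4.** *Let $w(z;S)\ge-A/2$ be a bounded function of a point $z$ and a finite multiset $S$. Put*
$$
w_k(z)=w(z;\{Z_1,\dots,Z_k\}),\qquad b_k=\frac1k\sum_{i\le k}w\big(Z_i;\{Z_j:j\le k,\ j\ne i\}\big).
$$
*With probability at least $1-2e^{-t}$,*
$$
\sum_{k=m}^{2m-1}P\chi_A(w_k)\le\sum_{k=m}^{2m-1}b_{k+1}+2At.
$$

*Proof.* Let $T_k=1+w_k(Z_{k+1})/A$. We have $\mathbb E[T_k^{-1}\mid Z_1,\dots,Z_k]=1-P\chi_A(w_k)/A$. Therefore $\prod_kT_k^{-1}e^{P\chi_A(w_k)/A}$ has mean at most one.

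Let $\mathcal G_k$ be generated by the multiset $\{Z_1,\dots,Z_k\}$ and by $Z_{k+1},\dots,Z_{2m}$. These $\sigma$-fields decrease in $k$, and $T_k$ is $\mathcal G_k$-measurable. By exchangeability, $\mathbb E[T_k\mid\mathcal G_{k+1}]=1+b_{k+1}/A$. Conditioning successively on $\mathcal G_{m+1},\dots,\mathcal G_{2m}$ shows that $\prod_kT_ke^{-b_{k+1}/A}$ also has mean at most one.

With probability at least $1-2e^{-t}$, both products are at most $e^t$. Multiply them and take logarithms. ∎

## Appendix B. Self-concordance and contraction of the posterior

Let $u_z=\ell_z-\ell_z(\theta_*)$. This function is convex and $1$-Lipschitz, and $|u_z|\le2B$. Throughout this appendix,
$$
\rho\propto\exp\big(-\gamma U(\theta)-\|\theta\|^2/(2s^2)\big)\quad\text{on }\Theta,
$$
where $U$ is convex and continuous and $U(\theta_*)=0$. For a point $z$ define
$$
a=\rho[u_z],\qquad g=a+\log\rho[e^{-u_z}]\ge0,\qquad w=\frac{\rho[u_ze^{-\gamma u_z}]}{\rho[e^{-\gamma u_z}]}. \tag{6}
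$$
Here $a$ is the mean excess loss at $z$ of a draw from $\rho$. The mixture $p_\rho$ has excess loss $a-g$, so $g$ is the gain from mixing. Finally, $w$ is the value that $a$ takes after $z$ is added to the sample.

**Lemma B.1.** *The function $\psi(\tau)=\log\rho[e^{-\tau u_z}]$ satisfies $|\psi'''|\le2s\,\psi''$ on $[0,\infty)$. Consequently,*
$$
a-g/4\le w\le a.
$$

*Proof.* For $\tau\ge0$, the measure $\rho^\tau\propto e^{-\tau u_z}\rho$ satisfies the Poincaré inequality. Put $F=u_z-\rho^\tau[u_z]$, so that $\psi''=\rho^\tau[F^2]$ and $\psi'''=-\rho^\tau[F^3]$. Since $\|\nabla(F^2)\|\le2|F|$, we have $\mathrm{Var}_{\rho^\tau}(F^2)\le4s^2\psi''$. By Cauchy–Schwarz,
$$
|\psi'''|=|\mathrm{Cov}_{\rho^\tau}(F,F^2)|\le2s\,\psi''.
$$
Integrating gives $e^{-2s\tau}\psi''(0)\le\psi''(\tau)\le e^{2s\tau}\psi''(0)$. Hence
$$
0\le a-w=\int_0^\gamma\psi''(\tau)\,d\tau\le\gamma e^{2s\gamma}\psi''(0),
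$$
$$
g=\int_0^1(1-\tau)\psi''(\tau)\,d\tau\ge\frac{e^{-2s}+2s-1}{4s^2}\,\psi''(0)\ge\frac{\psi''(0)}{2+2s}.
$$
The last step is equivalent to $\tanh s\le s$. Finally, $(2+2s)\gamma e^{2s\gamma}\le e^{1/5}/5<1/4$. ∎

**Lemma B.2.** *Let $\tilde\rho$ be the law of $\theta_*+\lambda(\zeta-\theta_*)$ for $\zeta\sim\rho$. Then $\tilde\rho[u_z]\le\lambda a$, and*
$$
\mathrm{KL}(\tilde\rho\|\rho)\le d\log\frac1\lambda+\frac d2-\gamma(1-\lambda)\rho[U], \tag{7}
$$
$$
\gamma\rho[U]\le\gamma\min_\Theta U+\frac{3d}2. \tag{8}
$$

*Proof.* The first claim follows from convexity and $u_z(\theta_*)=0$.

Let $V=\gamma U+\|\cdot\|^2/(2s^2)$. For $\theta_0\in\Theta$ and $c\in(0,1)$, let $\rho'$ be the law of $\theta_0+c(\zeta-\theta_0)$. A change of variables and convexity give
$$
\mathrm{KL}(\rho'\|\rho)=d\log\frac1c+\mathbb E\big[V(\theta_0+c(\zeta-\theta_0))-V(\zeta)\big]\le d\log\frac1c+(1-c)\big(V(\theta_0)-\rho[V]\big).
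$$
On $\Theta$ we have $0\le V-\gamma U\le d/2$. Taking $\theta_0=\theta_*$ and $c=\lambda$ proves (7). Since the divergence is nonnegative, dividing by $1-c$ and letting $c\to1$ gives $\rho[V]\le V(\theta_0)+d$. This proves (8). ∎

**Lemma B.3.** *Let $\omega\in(0,1]$ and $\kappa=\lambda+\omega(1-\lambda)/2$, and suppose $\kappa\le\omega$. Draw $\theta\sim\tilde\rho$. Independently, set $q=(p_\theta+p_\rho)/2$ with probability $\omega$, and $q=p_\theta$ otherwise. If $|w|\le D$ with $D\ge1$, then*
$$
\mathbb E\log\frac{p_{\theta_*}(z)}{q(z)}\le\kappa\,\chi_{400D}(w).
$$

*Proof.* The map $u\mapsto-\log((e^{-u}+e^{g-a})/2)$ is increasing and concave. By Lemma B.2, the left side is therefore at most
$$
(1-\omega)\lambda a-\omega\log\frac{e^{-\lambda a}+e^{g-a}}2=\kappa a-\frac{\omega g}2-\omega\log\cosh\frac h2,\qquad h=(1-\lambda)a-g.
$$
Using $\omega\ge\kappa$ and Lemma B.1, this is at most $\kappa[w-g/4-\log\cosh(h/2)]$.

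We have $|w|\le|a|+g\le2|h|+3g$. Thus either $g\ge|w|/6$ or $|h|\ge|w|/4$. In both cases, by (5),
$$
\frac g4+\log\cosh\frac h2\ge\frac{\min\{w^2,|w|\}}{200}\ge\frac{w^2}{200D}\ge\frac{w^2}{400D+w}.\qquad∎
$$

## Appendix C. Proofs of theorems

Write $U_k=\sum_{i\le k}u_{Z_i}$. The posterior (3) has the form studied in Appendix B, with $U=U_k$.

### C.1 Proof of Theorem 3.1

Let $\bar a$ and $\bar g$ be the expectations of $a$ and $g$ in (6), for $\rho=\rho_m$ and an independent point $z\sim P$. Then $\bar g\ge0$, and $\bar a\ge0$ by optimality of $\theta_*$. Moreover,
$$
\mathbb E\,\mathcal E(p_{\rho_m})=\bar a-\bar g. \tag{9}
$$

**1°.** Adjoin an independent observation $Z_{2m+1}$ if needed, and let $U'=\sum_{i=m+1}^{2m+1}u_{Z_i}$. The predictive densities telescope:
$$
\sum_{j=0}^m\log\frac{p_{\theta_*}}{p_{\nu_j}}(Z_{m+j+1})=-\log\rho_m[e^{-U'}]\le\tilde\rho_m[U']+\mathrm{KL}(\tilde\rho_m\|\rho_m).
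$$
Take expectations and apply Lemma B.2:
$$
(m+1)\,\mathbb E\,\mathcal E(\bar f)\le(m+1)\lambda\bar a+d\log\frac1\lambda+\frac d2-\gamma(1-\lambda)\,\mathbb E\rho_m[U_m]. \tag{10}
$$

**2°.** By exchangeability and Lemma B.1,
$$
\mathbb E\rho_{m+1}[U_{m+1}]=(m+1)\,\mathbb E\rho_{m+1}[u_{Z_{m+1}}]\ge(m+1)(\bar a-\bar g/4).
$$
By (8) and $\min U_{m+1}\le\rho_m[U_{m+1}]$, the left side is at most $\mathbb E\rho_m[U_m]+\bar a+3d/(2\gamma)$. Since $\gamma=4\lambda$, we obtain
$$
-\gamma\,\mathbb E\rho_m[U_m]\le-4\lambda m\bar a+\lambda(m+1)\bar g+\frac{3d}2. \tag{11}
$$

**3°.** By convexity, $\mathcal E(\hat f)\le(1-\lambda)\mathcal E(\bar f)+\lambda\mathcal E(p_{\rho_m})$. Insert (9)–(11). The coefficient of $\bar g$ is nonpositive, so
$$
(m+1)\,\mathbb E\,\mathcal E(\hat f)\le d\log\frac1\lambda+2d+\lambda\bar a\big[2(m+1)-4m(1-\lambda)^2\big].
$$
The bracket is negative because $m\ge2$ and $\lambda\le1/40$. It remains to use $1/\lambda=40(1+s)$, $\log40<4$ and $m+1\ge n/2$. ∎

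### C.2 Proof of Theorem 4.1

We give one estimator for each of the three deviation coefficients. The smallest coefficient is known in advance, so this suffices. It also suffices to have failure probability $O(e^{-t})$, since $t\ge1$ can be increased by a constant. In steps 1°–4°, let $m=\lfloor n/3\rfloor$.

**1°. The estimator and the comparator.** The first $2m$ observations define a prior $\nu$ as follows. Draw $k$ uniformly from $\{m,\dots,2m-1\}$ and draw $\theta\sim\rho_k$. Choose $q=p_\theta$ or $q=(p_\theta+p_{\rho_k})/2$ by a fair coin. We apply Lemma A.2 to this prior and the next $m$ observations.

For the analysis, set
$$
\kappa_k=\frac{2\gamma(1-\lambda)k}m,\qquad\omega_k=\frac{2(\kappa_k-\lambda)}{1-\lambda},\qquad\alpha_k=\frac1{kH},\qquad H=\sum_{k=m}^{2m-1}\frac1k\ge\frac12.
$$
Then $\gamma\le\kappa_k\le0.4$ and $\kappa_k\le\omega_k\le0.8$. Let $\mu$ draw $k$ with probability $\alpha_k$, and then draw $q$ as in Lemma B.3 with $\rho=\rho_k$ and $\omega=\omega_k$. Let $e_k(z)$ be the mean of $\log(p_{\theta_*}(z)/q(z))$ given $k$, and put $b_k=\rho_k[U_k]/k$.

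The index $k$ and the coin each contribute at most $\log2$ to $\mathrm{KL}(\mu\|\nu)$. By (7),
$$
m\,\mu[\mathcal E(q)]+2\,\mathrm{KL}(\mu\|\nu)\le m\sum_k\alpha_k\big(Pe_k-\kappa_kb_k\big)+2d\log\frac1\lambda+d+4\log2. \tag{12}
$$
The last three terms are $O(d\log(e+B^2/d))$.

**2°. The coefficient $B$.** Let $w_k(z)$ be the quantity $w$ in (6) for $\rho=\rho_k$. It is symmetric in $Z_1,\dots,Z_k$, and the leave-one-out averages of Lemma A.4 are exactly the $b_k$ above.

Suppose $w_k\ge-D$ for a deterministic $D\ge1$, and put $A=400D$. The product $m\alpha_k\kappa_k$ does not depend on $k$ and is at most $4\gamma$. Also $b_{2m}-b_m\le4B$ and $\gamma B\le\sqrt d/10$. By Lemma A.4, with probability at least $1-2e^{-t}$,
$$
m\sum_k\alpha_k\kappa_k\big(P\chi_A(w_k)-b_k\big)\le4\gamma(2At+4B)\le3200\,\gamma Dt+2\sqrt d. \tag{13}
$$
Take $D=2B$. Then $|w_k|\le D$, so Lemma B.3 gives $e_k\le\kappa_k\chi_A(w_k)$. The predictors have pairwise ratios at most $e^{2B}$. Apply Lemma A.2 conditionally on the first $2m$ observations, with $\Lambda=2B$. Together with (12) and (13), this gives
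$$
n\,\mathcal E(\hat f)\lesssim d\log(e+B^2/d)+Bt.
$$

**3°. Modifications for binary labels.** Now $\ell_z\ge0$. Put $\tau=t/m$ and $\Lambda=\log(2/\tau)$. We may assume $\tau\le1/2$, because the uniform predictor has excess risk at most $\log2$. We change the prior in two ways.

- It first draws a set $I\subseteq\{1,\dots,2m\}$, including each index independently with probability $\tau$. The observations indexed by $I$ are omitted from (3).
- Each predictor $q$ is replaced by $q'=(1-\tau)q+\tau/2$.

The new predictors have pairwise ratios at most $e^\Lambda$, and
$$
-\log q'\le\min\{-\log q,\ \Lambda\}+2\tau. \tag{14}
$$
The comparator will delete the observations at which $\theta_*$ has an exceptionally large loss. Define
$$
\xi(z)=\ell_z(\theta_*)\,\mathbf 1\{\ell_z(\theta_*)>2\Lambda\},\qquad Q=\frac{m\,P\xi}{6400\,t},\qquad I_*=\{i\le2m:\xi(Z_i)>Q\}.
$$
Markov's inequality gives $P(\xi>Q)\le6400\,t/m$. By a Chernoff bound, $|I_*|\lesssim t$ with probability at least $1-e^{-t}$. On this event, fixing $I=I_*$ in $\mu$ adds at most $|I_*|\log(1/\tau)+4m\tau\lesssim\Lambda t$ to the divergence.

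With $I=I_*$, the posteriors are those generated by the losses $u_z\mathbf 1\{\xi(z)\le Q\}$. These losses are convex and Lipschitz, and are fixed functions of $z$. Define $\rho_k,U_k,b_k,w_k$ from them, and define $e_k$ as before from the predictors $q$. Since $u_z\ge-\ell_z(\theta_*)$, we have $w_k\ge-D$ for
$$
D=2\Lambda/\gamma+Q.
$$
Thus (13) holds with this $D$ and $A=400D$.

**4°. The coefficient $\log(e+n/t)$.** We claim that for all $z$,
$$
\min\{e_k(z),\ \Lambda-\ell_z(\theta_*)\}\le\kappa_k\chi_A(w_k(z))-\xi(z)/20. \tag{15}
$$
There are three cases.

- If $\xi(z)>0$, the left side is at most $-\xi(z)/2$. Also $w_k(z)\ge-\min\{\xi(z),D\}$, so $\kappa_k\chi_A(w_k(z))\ge-0.41\,\xi(z)$.
- If $\xi(z)=0$ and $w_k(z)\le D$, the loss at $z$ is unmodified and Lemma B.3 applies.
- If $\xi(z)=0$ and $w_k(z)>D$, the right side is at least $\gamma D/2\ge\Lambda$.

By (14) and (15), in (12) for the new predictors we may replace $Pe_k$ by $\kappa_kP\chi_A(w_k)-P\xi/20+2\tau$. Now (13) and Lemma A.2 give
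$$
m\,\mathcal E(\hat f)\le O\big(d\log(e+B^2/d)+\Lambda t\big)+3200\,\gamma Qt-\frac{m\,P\xi}{20}.
$$
The last two terms have nonpositive sum, because $\gamma\le1/10$. Finally, $\Lambda\lesssim\log(e+n/t)$.

**5°. The coefficient $d\log(e+B/d)$.** By step 2° we may assume $B\ge d$. Cover $\Theta$ by $M\le(1+2B/d)^d$ balls of radius $d$ with centers in $\Theta$. On half of the sample, run the estimator of step 2° on the intersection of $\Theta$ with each ball. For a fixed ball containing $\theta_*$, with probability $1-O(e^{-t})$ the excess risk is
$$
O\big((d\log(e+d)+dt)/n\big).
$$
Combine the $M$ predictors by Lemma A.3 on the other half. This adds $O(t\,d\log(e+B/d)/n)$. Since $d\le B^2/d$, the proof is complete. ∎

### C.3 Proof of Theorem 5.1: upper bounds

The uniform predictor has excess risk at most $\log2$. We may therefore assume $n\ge6$ and $t\le n/2$. Put
$$
r_1=\frac B{\sqrt n},\qquad r_2=\frac dn\log\Big(e+\frac{B^2}d\Big),\qquad r_3=\frac dn\log\Big(e+\frac nd\Big).
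$$
Then $r=\min\{1,r_1,r_2,r_3\}$. Theorems 3.1 and 4.1 give $\mathcal M\lesssim r_2$ and $\mathcal M_t\lesssim r_2+\Lambda_*t/n$.

**1°. The rate $r_1$.** Let $q_\theta$ be the logistic predictor with $x^\top\theta$ clipped to $[-B-1,B+1]$. Apply Lemma A.2 with $\Lambda=B+2$ and
$$
\nu=\mathcal N(0,r_1I_d),\qquad\mu=\mathcal N(\theta_*,r_1I_d).
$$
As a function of $x^\top\theta$, the logistic loss is $1$-Lipschitz and has second derivative at most $1/4$. With $G$ standard normal, this gives
$$
\mu[\mathcal E(q_\theta)]\le r_1/8+\mathbb E(\sqrt{r_1}|G|-1)_+\le3r_1/8,\qquad\mathrm{KL}(\mu\|\nu)\le nr_1/2.
$$
Thus $\mathcal E(\hat f)\lesssim r_1+Bt/n$ with probability at least $1-e^{-t}$. The estimator does not depend on $t$, so integrating the tail gives $\mathcal M\lesssim r_1$. Mixing each $q_\theta$ with the uniform predictor as in (14), with $\tau=t/n$, replaces $Bt$ by $t\log(e+n/t)$.

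**2°. The rate $r_3$.** Let $m=\lfloor n/2\rfloor$. We may assume $m\ge d+1$, since otherwise $r_3\gtrsim1$. Fix $\theta_*$ with risk within $1/n$ of the infimum, and fix $T\ge1$.

Attach to $X_1,\dots,X_m$ independent thresholds $V_i$, uniform on $[-T,T]$. The classifiers $(x,v)\mapsto\mathbf 1\{x^\top\theta\ge v\}$ have VC dimension at most $d+1$. By Sauer's lemma they produce at most $(em/(d+1))^{d+1}$ labelings of the points $(X_i,V_i)$. For each labeling, run the optimal PAC learner to obtain a classifier $h$. Let $q_h$ be the predictor with logit
$$
\eta_h(x)=-T+\int_{-T}^Th(x,v)\,dv.
$$
Consider the labeling generated by $\theta_*$. With probability at least $1-e^{-t}$, the resulting $\eta_h$ is within $O(T(d+t)/n)$ in $L^1(P)$ of $x^\top\theta_*$ clipped to $[-T,T]$. Clipping increases the logistic loss by at most $e^{-T}$.

Apply Lemma A.2 to the remaining observations, with the uniform prior on labelings and $\Lambda=T+1$. With probability at least $1-2e^{-t}$,
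$$
\mathcal E(\hat f)\lesssim e^{-T}+\frac{T(d+t)}n+r_3.
$$
Taking $T=\log(e+n/d)$ and integrating the tail gives $\mathcal M\lesssim r_3$. Taking $T=\log(e+n/(d+t))$ gives $\mathcal M_t\lesssim r_3+\frac tn\log(e+n/t)$.

**3°. Combining the bounds.** We have shown $\mathcal M\lesssim r$. For $\mathcal M_t$, suppose first that $B^2\ge n$. Then $r=\min\{1,r_3\}$ and
$$
\log(e+n/t)\lesssim\log(1+B)\le\min\{B,\ d\log(e+B/d)\},
$$
so step 2° suffices.

If $B^2<n$, then $r=\min\{r_1,r_2\}$. The only case not yet covered is $r=r_1$ with $\Lambda_*=d\log(e+B/d)$. In that case $d\le\log(e+n)$. Hence $r_2\le\log^2(e+n)/n\lesssim r_1$, and Theorem 4.1 suffices. ∎

### C.4 Proof of Theorem 5.1: lower bounds

**1°. The classical terms.** Let $X$ be uniform on the first $k$ coordinate vectors. Let $Y$ follow the model with $\theta$ uniform on $\{-a,a\}^k$, where $0<a\le1$. Estimate the sign of $\theta_j$ by comparing the prediction at the $j$-th vector with $1/2$. By Pinsker's inequality, each wrong sign contributes $\Omega(a^2/k)$ to the excess risk. Flipping one sign changes the law of the sample by a Kullback–Leibler divergence of at most $na^2/(2k)$.

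Take $k=\lfloor\min\{d,B\sqrt n,n\}\rfloor$ and $a=\frac12\sqrt{k/n}$, so that $\|\theta\|\le B$. Each sign is then wrong with probability at least $3/8$. Hence at least $k/4$ signs are wrong with probability at least $1/6>e^{-3}$, and
$$
\min\{\mathcal M,\mathcal M_t\}\gtrsim\min\{1,\ B/\sqrt n,\ d/n\}. \tag{16}
$$
Next take $k=1$ and $a^2=\min\{1,t/n\}$. By the Bretagnolle–Huber inequality, the sign is wrong with probability at least $e^{-t/2}/4>e^{-t}$. Hence
$$
\mathcal M_t\gtrsim\min\{1,t/n\}. \tag{17}
$$

**2°. Points that can be isolated.** Let $d'\ge3$, $b>0$ and $\eta\in(0,1)$. Let $N$ be a positive integer with
$$
N\le\min\{\eta^{-(d'-2)},\ e^{b\eta^2/4}\}. \tag{18}
$$
By a volume argument, the unit ball of $\mathbb R^{d'-2}$ contains $N$ points at mutual distance at least $\eta$. Append a coordinate to turn them into unit vectors $v_j\in\mathbb R^{d'-1}$. Put
$$
x_j=(1,v_j)/\sqrt2,\qquad\theta_j=b(-1,v_j)/\sqrt2.
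$$
Then $\|x_j\|=1$, $\|\theta_j\|=b$ and $x_i^\top\theta_j=-b\|v_i-v_j\|^2/4$. This inner product is zero for $i=j$ and at most $-\log N$ otherwise.

**3°. The hard distributions.** Assume $N\ge e^{48}$. Place $k$ copies of this configuration in orthogonal subspaces of $\mathbb R^d$, and choose $\varepsilon>0$, subject to
$$
kd'\le d,\qquad kb^2\le B^2,\qquad k(N+1)\varepsilon\le1.
$$
In each copy choose an independent uniform index $J$. Give mass $\varepsilon$ to each pair $(x_j,-1)$, and mass $\varepsilon$ to $(x_J,+1)$. Put the remaining mass at $X=0$ with a uniform label. No predictor improves on the model at $X=0$.

The parameter formed from the vectors $\theta_J$ is feasible. Each copy contributes at most $\varepsilon(2\log2+1)\le3\varepsilon$ to its risk. For a predictor with $q_j=\hat f(+1|x_j)$, the same copy contributes at least
$$
\varepsilon\Big(\sum_jq_j+\log\frac1{q_J}\Big).
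$$
Call the copy *lost* if this is at least $\frac\varepsilon4\log N$.

The copy is lost if $\sum_jq_j\ge\sqrt N$. Otherwise at most $N^{3/4}$ indices have $q_j>N^{-1/4}$, and the copy is lost unless $J$ is one of them. Given a sample with no positive label in this copy, $J$ is uniform. Each copy is therefore lost with probability at least
$$
(1-N^{-1/4})(1-\varepsilon)^n\ge0.9\,(1-\varepsilon)^n.
$$
If $K$ copies are lost, then
$$
\mathcal E(\hat f)\ge\varepsilon\big(\tfrac14K\log N-3k\big). \tag{19}
$$
When $K\ge k/2$, this is at least $\frac1{16}\varepsilon k\log N$.

**4°. The dimension term.** Take
$$
d'=3,\quad k=\lfloor d/3\rfloor,\quad N=\Big\lfloor\Big(\frac{B^2\wedge n}{16d}\Big)^{1/6}\Big\rfloor,\quad\varepsilon=\frac1{10n}.
$$
If $N<e^{48}$, then (16) already gives the lower bound $\Omega(r)$. Otherwise set $\eta=1/N$ and $b=4N^3$. Then (18) and the conditions of step 3° hold.

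We get $\mathbb EK\ge0.81k$, and hence $\mathbb P(K\ge k/2)\ge0.62$. By (19), both $\mathcal M$ and $\mathcal M_t$ are $\Omega(d\log(N)/n)=\Omega(r)$.

**5°. The confidence term.** If $B=\infty$, replace it by a finite value large enough to leave $\Lambda_*$ unchanged. Take
$$
d'=d,\quad k=1,\quad b=B,\quad\eta=(e+B/d)^{-1/4},\quad\varepsilon=\frac t{4n}.
$$
Let $N$ be the integer part of the minimum of $n/t$ and the right side of (18). We have
$$
(d-2)\log\frac1\eta\gtrsim d\log\Big(e+\frac Bd\Big),\qquad B\eta^2\gtrsim\min\{B,\sqrt{Bd}\}\gtrsim\min\Big\{B,\ d\log\Big(e+\frac Bd\Big)\Big\}.
$$
If $N<e^{48}$, then $\Lambda_*\lesssim1$ and (17) suffices. Otherwise $\log N\gtrsim\Lambda_*$, and the conditions of step 3° hold. The single copy is lost with probability at least $0.9\,e^{-t/2}>e^{-t}$, so (19) applies. In both cases,
$$
\mathcal M_t\gtrsim\min\{1,\ \Lambda_*t/n\}.
$$
Together with step 4°, this proves the theorem. ∎

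## References

- [ACSZ23] I. Aden-Ali, Y. Cherapanamjeri, A. Shetty, N. Zhivotovskiy. Optimal PAC bounds without uniform convergence. *FOCS*, 2023.
- [Aud07] J.-Y. Audibert. Progressive mixture rules are deviation suboptimal. *NeurIPS*, 2007.
- [Bac10] F. Bach. Self-concordant analysis for logistic regression. *Electron. J. Stat.* 4, 2010.
- [BE15] S. Bubeck, R. Eldan. The entropic barrier: a simple and optimal universal self-concordant barrier. *COLT*, 2015.
- [BK99] A. Blum, A. Kalai. Universal portfolios with and without transaction costs. *Machine Learning* 35, 1999.
- [BL76] H. J. Brascamp, E. H. Lieb. On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *J. Funct. Anal.* 22, 1976.
- [Cat04] O. Catoni. *Statistical Learning Theory and Stochastic Optimization*. Springer, 2004.
- [Cat07] O. Catoni. *PAC-Bayesian Supervised Classification*. IMS, 2007.
- [CLM24] H. Chardon, M. Lerasle, J. Mourtada. Finite-sample performance of the maximum likelihood estimator in logistic regression. arXiv:2411.02137.
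- [CM26] J. Chen, A. Mazumdar. Minimax optimal estimator and improved error rate for the MLE in logistic regression with Gaussian design. arXiv:2608.17260.
- [CPZ26] H. Chardon, R. Pathak, N. Zhivotovskiy. Beyond modern asymptotics for log-likelihood ratios in logistic regression. arXiv:2608.02507.
- [DCZ26] F. Di Gennaro, S. Chakraborty, N. Zhivotovskiy. Efficient logistic regression with mixture of sigmoids. arXiv:2604.02920.
- [FKLMS18] D. Foster, S. Kale, H. Luo, M. Mohri, K. Sridharan. Logistic regression: the importance of being improper. *COLT*, 2018.
- [Han16] S. Hanneke. The optimal sample complexity of PAC learning. *JMLR* 17, 2016.
- [HKL14] E. Hazan, T. Koren, K. Levy. Logistic regression: tight bounds for stochastic and online optimization. *COLT*, 2014.
- [HZC23] D. van der Hoeven, N. Zhivotovskiy, N. Cesa-Bianchi. High-probability risk bounds via sequential predictors. arXiv:2308.07588.
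- [KN04] S. Kakade, A. Ng. Online bounds for Bayesian algorithms. *NeurIPS*, 2004.
- [LV07] L. Lovász, S. Vempala. The geometry of logconcave functions and sampling algorithms. *Random Structures & Algorithms* 30, 2007.
- [MG22] J. Mourtada, S. Gaïffas. An improper estimator with optimal excess risk in misspecified density estimation and logistic regression. *JMLR* 23, 2022.
- [Mou25] J. Mourtada. Estimation of discrete distributions in relative entropy, and the deviations of the missing mass. Preprint, 2025.
- [MVZ23] J. Mourtada, T. Vaškevičius, N. Zhivotovskiy. Local risk bounds for statistical aggregation. *COLT*, 2023.
- [OB21] D. Ostrovskii, F. Bach. Finite-sample analysis of $M$-estimators using self-concordance. *Electron. J. Stat.* 15, 2021.
- [QRZ24] J. Qian, A. Rakhlin, N. Zhivotovskiy. Refined risk bounds for unbounded losses via transductive priors. arXiv:2410.21621.
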